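\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Null dust as a standard of time in canonical gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a single stream of null dust supplies canonical gravity with an internal time. No symmetry is assumed. The conserved momentum of the dust splits the constraint surface of Bi\v{c}\'{a}k and Kucha\v{r} into invariant sectors. In each sector, twisting or not, we construct a canonical chart in which the expansion of the rays is a coordinate and the Hamiltonian constraint is a quadratic algebraic equation for its momentum. The solution is a positive local Hamiltonian density given in closed form, and the resolved constraints commute. For nontwisting dust, one branch covers all data on which expansion and shear nowhere vanish together. The time is then monotonic, caustics cannot form at its finite nonzero values, and the remaining constraints are kinematical. Dirac quantization formally yields a functional Schr\"{o}dinger equation with a conserved inner product; in a homogeneous model we construct the unitary evolution rigorously. For twisting dust we obtain a classical reduction with local Dirac brackets. Plane waves show that no local clock can cover the whole phase space.
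\end{abstract}

\section{Introduction}

Ordinary dust carries a clock. Brown and Kucha\v{r} \cite{BrK} used the proper time of its particles to resolve the Hamiltonian constraint of general relativity and to replace the Wheeler--DeWitt equation by a functional Schr\"{o}dinger equation. Bi\v{c}\'{a}k and Kucha\v{r} \cite{BK} built the corresponding canonical theory of null dust. They eliminated the momentum constraints and brought the Hamiltonian constraints into commuting form. Because the affine parameter of a null geodesic is ambiguous, however, they found no time variable. Their quantum constraint is not a Schr\"{o}dinger equation, and they left open how its solutions could be given even a formal inner product. Our aim is to find the missing time and its Hamiltonian.

Later progress on this question has relied on symmetry. Spherical null shells were reduced to their true degrees of freedom \cite{shell}, and the constraints of spherical clouds were made linear in the momenta \cite{VWS}. Bi\v{c}\'{a}k and H\'{a}j\'{\i}\v{c}ek \cite{BH} treated two spherical streams. Horv\'{a}th, Kov\'{a}cs and Gergely \cite{HKG} obtained an internal time from the rest frame of two such streams in static crossflow. Null dust is included in the survey of reference matter by Giesel and Thiemann \cite{GT}, but as the member of the family in which the clock field is switched off.

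The work closest to ours concerns vacuum gravity. York \cite{York} took the mean extrinsic curvature as time. His Hamiltonian is positive, but it is defined only implicitly, by a nonlinear elliptic equation. Yoon \cite{Yoon} foliated spacetime by null hypersurfaces and obtained a local Hamiltonian by taking their area element as time. We combine these two ideas. Our time is extrinsic, like York's, but it is the expansion of the dust rays. With this choice the counterpart of York's elliptic equation is algebraic, and it remains so when the rays twist and no null foliation is adapted to them. To our knowledge, no resolution of the Hamiltonian constraint of null dust has previously been given without symmetry.

In Section 2 we split the constraint surface of \cite{BK} into sectors labeled by the direction of the dust momentum. Each sector determines a field of two-planes, the screen, whose geometry is described in Section 3. In Section 4 we construct the canonical chart and express the constraint in it. Section 5 contains the main result, the Hamiltonian (5.3), and its global properties for nontwisting dust. In Section 6 we complete the classical reduction for twisting dust and show where all local clocks fail. Section 7 deals with quantization. This step is formal, as it is in \cite{BrK} and \cite{BK}, and we carry it out only for nontwisting dust. In Section 8 we compare our time with the earlier ones. Appendix A derives a curvature identity, and Appendix B works out two examples.

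We set $16\pi G=c=\hbar=1$ and define the extrinsic curvature as $K_{ij}=\frac12\Lie_n g_{ij}$, where $n$ is the future unit normal. All fields are smooth. Space is either closed, or else all variations and smearing functions have compact support. A function is called local if it depends on the fields and finitely many of their derivatives at one point. We write $\partial_\xi=\xi^i\partial_i$.

\section{Null dust in the dust frame}

We start from the outcome of Sections 7 and 8 of \cite{BK}. The rays of the dust are the points $z$ of a three-dimensional dust space $\Sp$. When the geometric data are mapped to $\Sp$, the momentum constraints are eliminated. The coupled system is then described by a canonical pair $g_{ij}(z)$, $p^{ij}(z)$ subject to the single constraint
\begin{equation}
C:=H_\perp+\sqrt{g^{ij}H_iH_j}=0 . \tag{2.1}
\end{equation}
Here $p^{ij}=g^{1/2}(K^{ij}-Kg^{ij})$, and
\begin{equation}
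H_\perp=g^{1/2}\left(K_{ij}K^{ij}-K^2-R\right),\qquad H_i=-2D_jp^j_i \tag{2.2}
\end{equation}
are the gravitational super-Hamiltonian and supermomentum. The supermomentum is not constrained to vanish. It is the momentum density of the dust, and we assume that it vanishes nowhere.

When smeared by given functions $N,M$ and vector fields $\xi,\eta$, the expressions (2.2) satisfy the identities \cite{Teit}
\begin{equation}
\begin{gathered}
\{H_\perp[N],H_\perp[M]\}=H[N\,DM-M\,DN],\\
\{H[\xi],H_\perp[M]\}=H_\perp[\partial_\xi M],\qquad
\{H[\xi],H[\eta]\}=H\big[[\xi,\eta]\big].
\end{gathered}\tag{2.3}
\end{equation}

The square root in Eq. (2.1) contains derivatives of the momenta, which stands in the way of solving for any one of them. To remove it, choose a nowhere vanishing one-form $w=w_i\,dz^i$ on $\Sp$ which does not depend on the canonical variables. Put
\begin{equation}
L:=(g^{ij}w_iw_j)^{-1/2},\qquad e^i:=L\,g^{ij}w_j,\qquad C_w:=H_\perp+e^iH_i . \tag{2.4}
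\end{equation}
We call the plane field $\ker w$ the \emph{screen} and label its components by $A,B=1,2$. The vector $e$ is its unit normal. The screen need not be integrable. The \emph{sector} $\Gamma_w$ is defined by
\begin{equation}
C_w=0,\qquad H_A=0,\qquad e^iH_i>0 . \tag{2.5}
\end{equation}
The last two conditions mean that $H_i=\rho w_i$ with a positive density $\rho$.

Every solution of Eq. (2.1) lies in some sector, since we may take for $w_i$ the quotient of $H_i$ by any positive density. Moreover, the difference
\begin{equation}
C-C_w=\sqrt{(e^iH_i)^2+H_AH^A}-e^iH_i \tag{2.6}
\end{equation}
vanishes to second order on $\Gamma_w$. Therefore $\Gamma_w$ lies in the constraint surface, and $C$ and $C_w$ have the same Hamiltonian vector field there. It deforms the hypersurface along $N(n+e)$, which is the direction of the rays.

Let us find the Poisson brackets of $C_w$. If $Ne$ and $Me$ were given vector fields, Eqs. (2.3) would yield
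\[
H[N\,DM-M\,DN]+C_w[N\partial_eM-M\partial_eN]
\]
for the bracket of $C_w[N]$ with $C_w[M]$. The dependence of $e$ on the metric adds the term $\int NH_i\{e^i,C_w[M]\}-(N\leftrightarrow M)$. Only the parts with differentiated smearing functions survive the antisymmetrization. In $\{g_{kl},C_w[M]\}$ this part is $e_kM_{,l}+e_lM_{,k}$. When it is inserted into
\[
\delta e^i=-g^{ik}e^l\,\delta g_{kl}+\tfrac12e^ie^ke^l\,\delta g_{kl},
\]
it gives $-D^iM$. The additional term thus cancels $H[N\,DM-M\,DN]$, and
\begin{equation}
\{C_w[N],C_w[M]\}=C_w[N\partial_eM-M\partial_eN] . \tag{2.7}
\end{equation}
The constraints $C_w$ close among themselves, whether or not $H_A$ vanishes.

Next, $C_w[N]$ is unchanged when $g$, $p$, $N$ and $w$ are dragged along $\xi$ together. A variation of $w$ changes $e^i$ by $L(g^{ij}-e^ie^j)\delta w_j$. Hence
\begin{equation}
\{H[\xi],C_w[N]\}=C_w[\partial_\xi N]+\int d^3z\,NL\,H^A(\Lie_\xi w)_A . \tag{2.8}
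\end{equation}
The right-hand side vanishes on $\Gamma_w$. It follows that $H_i(z)$ is conserved, so that a solution never leaves its sector.

Conversely, let $\xi$ lie in the screen. Then $\Lie_\xi w=dw(\xi,\cdot)$ contains no derivatives of $\xi$. Along any trajectory generated by $C_w$ on the surface $C_w=0$, Eq. (2.8) is therefore a linear homogeneous ordinary differential equation for $H_A$ at each $z$. If $H_A$ vanishes initially it vanishes always, and $\rho$ is then conserved. We conclude that \emph{the null dust solutions are precisely the trajectories of the constraints $C_w$ which start in $\Gamma_w$.} From now on we keep $w$ fixed.

\section{Geometry of the screen}

Put
\begin{equation}
V:=L^2,\qquad u^i:=Le^i , \tag{3.1}
\end{equation}
and let $q_{AB}$ be the restriction of $g_{ij}$ to the screen. The metric is equivalent to the triple $(V,u,q)$: the vector $u$ is orthogonal to the screen and has squared length $V$. The only restriction on $u$ is $w(u)=1$, so its variations $\delta u^A$ lie in the screen. The volume element factorizes as
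\begin{equation}
g^{1/2}=L\A , \tag{3.2}
\end{equation}
where the area density $\A$ depends only on $q$ and $w$, and $\delta\ln\A=\frac12q^{AB}\delta q_{AB}$. Screen indices are moved by $q_{AB}$, and a ring denotes the tracefree part.

We must keep track of where $V$ occurs. Let $E_1,E_2$ be an orthonormal frame of the screen, write $\partial_A=\partial_{E_A}$, and let $X$ be a screen vector field. Define
\begin{equation}
\begin{gathered}
\Omega:=dw(E_1,E_2),\qquad \ell_A:=dw(u,E_A),\qquad b_{AB}:=\tfrac12(\Lie_ug)_{AB},\\
b:=q^{AB}b_{AB}=\A^{-1}(\A u^i)_{,i},\qquad
\dv X:=\A^{-1}(\A X^i)_{,i}+\ell_AX^A .
\end{gathered}\tag{3.3}
\end{equation}
None of these depends on $V$. For $b_{AB}$ this holds because $\Lie_u(Vw\otimes w)$ vanishes on the screen. With $f_A:=\partial_A\ln L-\ell_A$, the relation $e_i=Lw_i$ and Eq. (3.2) give
\begin{equation}
D_{(A}e_{B)}=\frac{b_{AB}}{L},\quad D_ie^i=\frac bL,\quad
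(e^iD_ie)_A=-f_A,\quad D_iX^i=\dv X+f_AX^A . \tag{3.4}
\end{equation}
In Appendix A we derive the decomposition
\begin{equation}
R=\R-2\dv f-2f_Af^A-2\partial_e\Big(\frac bL\Big)-\frac{b^2+b_{AB}b^{AB}}{V}-\frac12V\Omega^2 . \tag{3.5}
\end{equation}
The local function $\R$, given by Eq. (A4), is also independent of $V$. For an integrable screen it is the scalar curvature of the leaves.

We split the extrinsic curvature into $\kappa:=K_{ij}e^ie^j$, $K_A:=K_{Aj}e^j$ and $K_{AB}$, with $\bar K:=q^{AB}K_{AB}$, and introduce
\begin{equation}
\chi_{AB}:=\frac{K_{AB}}{L}+\frac{b_{AB}}{V},\qquad
\vartheta:=q^{AB}\chi_{AB},\qquad \sigma_{AB}:=\mathring\chi_{AB}. \tag{3.6}
\end{equation}

These quantities have a simple meaning in spacetime. On a solution which belongs to $\Gamma_w$, consider the null vector $k=(n+e)/L$. As a one-form, $k$ annihilates the rays and restricts to $w$ on every hypersurface. It is therefore the pullback of $w$ by the projection of spacetime onto $\Sp$. This implies $dk(k,\cdot)=0$, and since $k$ is null, $\nabla_kk=0$. Thus $k=d/dv$ for an affine parameter $v$, with $\dot v=NL$.

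By Eq. (3.4), $\chi_{AB}$ is the symmetric screen part of $\nabla k$, so that
\begin{equation}
dq_{AB}/dv=2\chi_{AB} \tag{3.7}
\end{equation}
in any fixed frame of the screen. Hence $\vartheta$ is the expansion (twice the $\theta$ of \cite{BK}), $\sigma_{AB}$ is the shear, and $|\Omega|/2$ is the twist. Their values at an event do not depend on the hypersurface drawn through it.

\section{Canonical variables adapted to null dust}

At fixed $w$, the projections of a variation of the metric are
\[
e^ie^j\delta g_{ij}=2\,\delta\ln L,\qquad
e^i\delta g_{iA}=-L^{-1}q_{AB}\,\delta u^B,\qquad \delta g_{AB}=\delta q_{AB}.
\]
We also have $L\bar K=V\vartheta-b$. The Liouville form therefore becomes
\begin{equation}
\begin{split}
p^{ij}\delta g_{ij}=\A\big[&-\vartheta\,\delta V+2b\,\delta\ln L-2K_A\delta u^A+L\mathring K^{AB}\delta q_{AB}\\
&+(b-V\vartheta-2L\kappa)\,\delta\ln\A\big].
\end{split}\tag{4.1}
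\end{equation}
We transform its first two terms. The first one is
\begin{equation}
-\A\vartheta\,\delta V=\A V\delta\vartheta+\A V\vartheta\,\delta\ln\A-\delta(\A V\vartheta). \tag{4.2}
\end{equation}
For the second, we use $\A b=(\A u^i)_{,i}$ and integrate by parts:
\begin{equation}
\int 2\A b\,\delta\ln L=\delta\!\int2\A b\ln L
+\int2\A\left(\partial_u\ln L\;\delta\ln\A+\partial_A\ln L\;\delta u^A\right). \tag{4.3}
\end{equation}
This suggests the variables
\begin{equation}
\begin{gathered}
T:=-\vartheta,\qquad P:=-\A V,\qquad \pi_A:=2\A(\partial_A\ln L-K_A),\\
\pi^{AB}:=\A\big(L\mathring K^{AB}+\tfrac12\Pi q^{AB}\big),\qquad
\Pi:=b+2\partial_u\ln L-2L\kappa .
\end{gathered}\tag{4.4}
\end{equation}
Indeed, Eqs. (4.1)--(4.3) combine into
\begin{equation}
\int p^{ij}\delta g_{ij}=\int\left(P\,\delta T+\pi_A\delta u^A+\pi^{AB}\delta q_{AB}\right)
+\delta\!\int\A\,(2b\ln L-V\vartheta). \tag{4.5}
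\end{equation}

The transformation is invertible on the whole domain $P<0$. One first recovers $V=-P/\A$, and with it the metric. Then $T$ yields $\bar K$, $\pi_A$ yields $K_A$, and $\pi^{AB}$ yields $\mathring K_{AB}$ and $\kappa$. No differential equation needs to be solved. Thus $(T,P)$, $(u^A,\pi_A)$ and $(q_{AB},\pi^{AB})$ form a global canonical chart.

Let us write $C_w$ in this chart. From Eqs. (2.2) and (3.4),
\begin{align}
g^{-1/2}H_\perp&=2K_AK^A+K_{AB}K^{AB}-\bar K^2-2\kappa\bar K-R, \tag{4.6}\\
g^{-1/2}e^iH_i&=-2D_j\big[(K^{ij}-Kg^{ij})e_i\big]+2(K^{ij}-Kg^{ij})D_je_i\notag\\
&=-2\dv (K^A)-4f_AK^A+2\partial_e\bar K+\frac2L\big(K^{AB}b_{AB}-\kappa b\big). \tag{4.7}
\end{align}
We add these expressions, substitute Eq. (3.5), and put $\zeta_A:=f_A-K_A$. This gives
\begin{equation}
\begin{split}
g^{-1/2}C_w={}&2\dv\zeta+2\zeta_A\zeta^A-\R+\tfrac12V\Omega^2+V\chi_{AB}\chi^{AB}\\
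&+2\partial_e(L\vartheta)-L\vartheta\,(\bar K-b/L+2\kappa).
\end{split}\tag{4.8}
\end{equation}
The second line equals $2\partial_u\vartheta+\vartheta(\Pi+b)-V\vartheta^2$. In the first line, $\chi_{AB}\chi^{AB}=\sigma_{AB}\sigma^{AB}+\frac12\vartheta^2$. Finally, both
\begin{equation}
\zeta_A=\frac{\pi_A}{2\A}-\ell_A\qquad\text{and}\qquad
\Sigma_{AB}:=V\sigma_{AB}=\frac{\mathring\pi_{AB}}{\A}+\mathring b_{AB} \tag{4.9}
\end{equation}
are independent of $P$, and so is $\Pi=q_{AB}\pi^{AB}/\A$. We arrive at the identity
\begin{equation}
C_w=g^{1/2}\left(\B+\frac{\Sigma^2}{V}-\frac12\mu V\right), \tag{4.10}
\end{equation}
where $\Sigma^2:=\Sigma_{AB}\Sigma^{AB}$ and
\begin{equation}
\B:=-2\partial_uT-T(\Pi+b)+2\dv\zeta+2\zeta_A\zeta^A-\R,\qquad \mu:=T^2-\Omega^2 . \tag{4.11}
\end{equation}
All derivatives of $L$ have been absorbed into the new momenta. \emph{The momentum $P$ enters the bracket in Eq. (4.10) only through the two undifferentiated factors $V=-P/\A$ which are displayed.}

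For $dw=0$ we do not claim this expression as new. Geometrically it is the formula for the variation of the null expansion known from the theory of trapped surfaces \cite{trap}. In canonical form, with $V$ used as a coordinate, it has the structure of one of Yoon's vacuum constraints \cite{Yoon}. The derivation above extends it to nonintegrable screens, and Section 2 shows that it generates the entire dynamics of gravity coupled to null dust.

\section{Expansion time and its Hamiltonian}

By differentiating Eq. (4.10) with respect to $P$, we find on the constraint surface
\begin{equation}
\{T,C_w[N]\}=NL\nu,\qquad
\nu:=\frac\mu2+\frac{\Sigma^2}{V^2}=\chi_{AB}\chi^{AB}-\frac12\Omega^2 . \tag{5.1}
\end{equation}
This is the Raychaudhuri equation $dT/dv=\nu$. It has no Ricci term because the Ricci tensor is proportional to $k\otimes k$.

The constraint says that $\B=\frac12\mu V-\Sigma^2/V$. It implies
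\begin{equation}
\Delta:=\B^2+2\mu\Sigma^2=(\nu V)^2 . \tag{5.2}
\end{equation}
Consider data with $\nu>0$. For them $\sqrt\Delta+\B=\mu V$ and $\sqrt\Delta-\B=2\Sigma^2/V$. Hence $P=-h$, where
\begin{equation}
h:=\A\,\frac{\B+\sqrt{\B^2+2(T^2-\Omega^2)\Sigma^2}}{T^2-\Omega^2}
=\frac{2\A\,\Sigma^2}{\sqrt{\B^2+2(T^2-\Omega^2)\Sigma^2}-\B}\;. \tag{5.3}
\end{equation}
At least one of the two forms is regular, since $\nu>0$ requires $\mu>0$ or $\Sigma^2>0$. Data with $\nu<0$ are described by the opposite sign of the root.

Conversely, a root with $V>0$ and $\nu>0$ exists precisely when one of the conditions
\begin{equation}
\mu>0,\ \Sigma^2>0;\qquad \mu>0,\ \B>0;\qquad \Sigma^2>0,\ \B<0,\ \Delta>0 \tag{5.4}
\end{equation}
holds. Indeed, for $\mu>0$ the bracket in Eq. (4.10) decreases strictly to $-\infty$ as $V$ grows, and it starts out positive exactly when $\Sigma^2>0$ or $\B>0$. For $\mu\le0$ the third condition is necessary by the preceding paragraph, and the second form of Eq. (5.3) then supplies the root. Let $\mathcal D$ be the set of fields $T,u,\pi_A,q_{AB},\pi^{AB}$ which satisfy one of the open conditions (5.4) at each point. On $\mathcal D$, the density $h$ is smooth, local and positive.

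With $V_0:=h/\A$, the constraint factorizes:
\begin{equation}
C_w=L\left(\frac\mu2+\frac{\Sigma^2}{VV_0}\right)H_\uparrow,\qquad H_\uparrow:=P+h . \tag{5.5}
\end{equation}
The prefactor equals $L\nu>0$ on $H_\uparrow=0$. By Eq. (2.7), the bracket of two $H_\uparrow$ vanishes there. We can now apply the argument of \cite{BrK}: this bracket does not contain $P$, so it must vanish identically,
\begin{equation}
\{H_\uparrow(z),H_\uparrow(z')\}=0 . \tag{5.6}
\end{equation}

We have reached our main result. \emph{For any $w$, the part $\nu>0$ of the surface $C_w=0$ is the graph $P=-h$ over $\mathcal D$, and the constraints $P+h$ commute. For a prescribed $T(t,z)$, the null dust solutions with $\nu>0$ in the sector $\Gamma_w$ are exactly those extremals of}
\begin{equation}
\int dt\int_\Sp d^3z\left(\pi_A\dot u^A+\pi^{AB}\dot q_{AB}-\dot T\,h\right) \tag{5.7}
\end{equation}
\emph{in $\mathcal D$ whose initial data satisfy $H_A=0$ and $\rho>0$.} The spacetime metric is reconstructed algebraically from $V=h/\A$, the lapse $N=\dot TL/\sqrt\Delta$, and the shift $Ne^i$.

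The ambiguity of the affine parameter does no harm. The same sector is described by $\Lambda_0(z)w$ for any positive function $\Lambda_0$. This replacement multiplies $k$ and $T$ by $\Lambda_0$, and so only changes the unit of the clock on each ray.

The construction also survives the addition of a minimally coupled scalar field $\phi$ with potential $U(\phi)$, which may include a cosmological constant. The relations (2.3) continue to hold, and $g^{-1/2}C_w$ acquires the terms
\[
\frac1{2V}\Big(\frac{\pi_\phi}{\A}+\partial_u\phi\Big)^2+\frac12q^{AB}\partial_A\phi\,\partial_B\phi+U .
\]
The first adds a square to $\Sigma^2$, and the others are added to $\B$. Equation (5.3) keeps its form.

Let us now specialize to nontwisting dust, which is the kind that arises in geometrical optics. We take $dw=0$; by the Frobenius theorem this can always be arranged locally. The leaves of the screen are the wave fronts, and
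\begin{equation}
\nu=\chi_{AB}\chi^{AB},\qquad \Delta=\B^2+2T^2\Sigma^2 \tag{5.8}
\end{equation}
are sums of squares. The reduction then has four further properties.

First, there is no second branch. \emph{The graph $P=-h$ contains all nontwisting data on which expansion and shear nowhere vanish together.} In particular, it extends through $T=0$, where the rays turn from expansion to contraction, provided that the shear does not vanish there.

Second, $T$ never decreases along a ray. If two hypersurfaces in one solution have the same $T(z)$, they meet each ray at the same event, unless $\chi_{AB}$ vanishes on the whole segment between them. Apart from this exception, the clock readings identify a hypersurface uniquely.

Third, the clock keeps caustics away. For $T\neq0$, write the eigenvalues of $\chi_{AB}$ as $\frac12\vartheta(1\pm x)$ with $x\ge0$. Then $\nu=\frac12T^2(1+x^2)$. For any fixed nonzero screen vector $X$, Eqs. (3.7) and (5.1) give
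\begin{equation}
\left|\frac{d\ln q(X,X)}{dT}\right|\le\frac{2(1+x)}{(1+x^2)|T|}\le\frac{1+\sqrt2}{|T|},
\qquad \frac{dv}{dT}\le\frac2{T^2}. \tag{5.9}
\end{equation}
On a compact interval of $T$ which excludes zero, the screen metric therefore stays between fixed positive multiples of its initial value, whatever the curvature may be. Neighboring rays cannot focus at a finite nonzero time. This is not a global existence theorem: the hypersurfaces of prescribed $T$ may, for example, cease to be spacelike.

Fourth, the remaining constraints $H_A=0$ are kinematical. A screen vector field $\xi$ now satisfies $\Lie_\xi w=0$. Under its flow the variables (4.4) transform as tensors, and the last integral in Eq. (4.5) is invariant. By evaluating Eq. (4.5) on this flow we get
\begin{equation}
H[\xi]=\int d^3z\left(P\,\partial_\xi T+\pi_A[\xi,u]^A+\pi^{AB}(\Lie_\xi q)_{AB}\right). \tag{5.10}
\end{equation}
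These generators relabel the rays within each wave front. Together with Eq. (5.6), the relations
\begin{equation}
\{H[\xi],H_\uparrow[N]\}=H_\uparrow[\partial_\xi N],\qquad
\{H[\xi],H[\eta]\}=H\big[[\xi,\eta]\big] \tag{5.11}
\end{equation}
define a Lie algebra. Because $T$ is a scalar, $P$ drops out of Eq. (5.10) whenever $T$ is constant on the wave fronts. The substitution $P=-h$ then leaves these constraints linear in the momenta.

\section{Twisting dust and the limits of internal time}

For twisting dust, $\nu$ can change sign. The same chart, however, contains a second clock. Write $q_{AB}=\A\hat q_{AB}$, so that $\hat q_{AB}$ has a fixed determinant. Then
\[
\pi^{AB}\delta q_{AB}=\Pi\,\delta\A+\A\mathring\pi^{AB}\delta\hat q_{AB},
\]
and $(\A,\Pi)$ is a canonical pair. The constraint (4.10) is linear in $\Pi$. Wherever $\vartheta\neq0$,
\begin{equation}
\begin{gathered}
C_w=g^{1/2}\vartheta\,(\Pi+h_\A),\\
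h_\A:=b+\frac1\vartheta\Big(2\partial_u\vartheta+2\dv\zeta+2\zeta_A\zeta^A-\R+\frac{\Sigma^2}{V}-\frac{\mu V}{2}\Big).
\end{gathered}\tag{6.1}
\end{equation}
The constraints $\Pi+h_\A$ commute for the same reason as in Eq. (5.6). This extends Yoon's area time to rays with arbitrary twist. Since $d\ln\A/dv=\vartheta$, this clock reads the square of the luminosity distance of \cite{BK}.

Choose either clock, and let $\bar H_A$ be the result of eliminating its momentum from $H_A$. The difference $\bar H_A-H_A$ is a combination of the resolved constraints and their derivatives. On $\Gamma_w$ the resolved constraints commute with each other and, by Eq. (2.8), with $H_A$. Hence, for screen fields $\xi$ and $\eta$,
\begin{equation}
\{\bar H[\xi],\bar H[\eta]\}=\int d^3z\,\rho\,w([\xi,\eta])
=-\int d^3z\,\rho\,\Omega\,\epsilon_{AB}\,\xi^A\eta^B\qquad\text{on }\Gamma_w . \tag{6.2}
\end{equation}
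Where the dust twists, the two conditions $\bar H_A=0$ are of second class. Their matrix contains no derivatives and is inverted algebraically. The Dirac bracket at a given time is
\begin{equation}
\{F,G\}^*=\{F,G\}-\int d^3z\,\{F,\bar H_A(z)\}\,\frac{\epsilon^{AB}}{\rho\,\Omega}\,\{\bar H_B(z),G\}. \tag{6.3}
\end{equation}
We saw in Section 2 that the evolution preserves $\bar H_A=0$. \emph{A sector with nowhere vanishing twist is thus completely reduced, with local equations of motion and local brackets, on data for which either $\nu$ or $\vartheta$ vanishes nowhere.}

The clocks can also be defined on all sectors at once. Fix a positive density $\rho_0(z)$ and substitute $w_i=H_i/\rho_0$. Then $T$ and $\A$ become local functions on the phase space of \cite{BK}. Because $H_i$ is conserved, their brackets with the original constraint are, on the constraint surface,
\begin{equation}
\{T,C[N]\}=NL\nu,\qquad \{\A,C[N]\}=NL\vartheta\A . \tag{6.4}
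\end{equation}
Prescribing either clock therefore fixes the lapse algebraically wherever that clock runs.

It remains to ask when no clock is available. If $\chi_{AB}\neq0$ at a point, Eq. (3.7) shows that some component of $q_{AB}$ changes along the nearby rays and can serve as one. If $\chi_{AB}=0$ in an open region of spacetime, Eq. (5.1) forces $\Omega=0$ as well, and the region belongs to Kundt's class \cite{Kundt}.

Some such exception is unavoidable. Consider the plane wave with null dust
\begin{equation}
ds^2=-F(U)(x^2+y^2)\,dU^2-2\,dU\,dv+dx^2+dy^2,\qquad F>0 . \tag{6.5}
\end{equation}
Its rays are the orbits of the Killing vector $\partial/\partial v$. When a piece of a spacelike hypersurface is dragged along them, the data $g_{ij}(z)$, $p^{ij}(z)$ do not change. Every local function of these data then has a vanishing bracket with $C[N]$, although the lapse is positive. Hence \emph{no local clock runs on the whole phase space of null dust.}

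\section{Constraint quantization in expansion time}

We return to nontwisting dust. The states are functionals $\Psi[T,u,q]$, and the constraint $H_\uparrow=0$ becomes the functional Schr\"{o}dinger equation
\begin{equation}
i\,\frac{\delta\Psi}{\delta T(z)}=\widehat h(z)\,\Psi . \tag{7.1}
\end{equation}
The constraints (5.10) require $\Psi$ to be invariant under relabelings of the rays within the wave fronts. As in \cite{BrK} and \cite{BK}, we must assume a suitable ordering and regularization. It should make $\widehat h$ self-adjoint and preserve the algebra (5.6), (5.11). We do not construct one for the field theory.

On the hypersurfaces $T(z)=\tau$ we obtain
\begin{equation}
i\,\frac{\partial\Psi_\tau[u,q]}{\partial\tau}=\int_\Sp d^3z\;\widehat h(z)\,\Psi_\tau[u,q] . \tag{7.2}
\end{equation}
The relabelings leave $\tau$ unchanged and act on $(u,q)$ by point transformations. They can be removed explicitly. Let $\Sp$ be the product of an interval with a closed surface, and let $w=dz^3$. By transporting the labels of one wave front along the flow of $u$, we achieve $u=\partial/\partial z^3$. The state is then a functional $\Psi_\tau[q]$, invariant under the residual relabelings which do not depend on $z^3$. The three components of $q_{AB}$ account for the two degrees of freedom of gravity and the one of nontwisting dust.

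The product
\begin{equation}
\langle\Psi|\Psi'\rangle=\int Dq\;\overline{\Psi_\tau[q]}\,\Psi'_\tau[q], \tag{7.3}
\end{equation}
taken modulo the residual relabelings, is positive and is formally conserved by Eq. (7.2). For nontwisting dust this answers the question left open in \cite{BK}, at the formal level at which it was posed. In Appendix B we give a model in which no assumption is needed.

For twisting dust our result is only classical. Equation (7.1) can still be written down, but it then describes the larger system in which $H_A$ is left free. The second class conditions (6.2) cannot both be imposed on states, and we have not found local canonical coordinates for the bracket (6.3).

\section{Comparing expansion time with other internal times}

The proper time of ordinary dust is an additional matter field. Bi\v{c}\'{a}k and Kucha\v{r} showed that null dust has no such field, and nothing above changes their counting. Null dust does, however, single out a congruence and a conserved covector along it. This is enough to turn one component of the extrinsic curvature, supplemented by spatial derivatives of the metric, into a spacetime scalar which can be used as time.

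The resulting Hamiltonian depends on time explicitly, while that of ordinary dust does not. In two other respects it is better behaved. The radicand $H_\perp^2-g^{ij}H_iH_j$ for ordinary dust is indefinite, which complicates the definition of its square root in quantum theory \cite{BrK}. The radicand (5.8) is a sum of squares, so for $T\neq0$ the nontwisting Hamiltonian is real and nonnegative for all values of its arguments. Also, ordinary dust can form caustics after a finite proper time, while Eq. (5.9) excludes them at finite nonzero $T$.

York's time \cite{York} is conjugate to the volume element $g^{1/2}$, and ours to $Lg^{1/2}$. In both cases the Hamiltonian is positive and the remaining constraints are kinematical. York rescales the metric in all three directions, and the scalar curvature produces a Laplacian of the scale factor. We rescale it only along the dust momentum. The derivatives of the scale factor can then be absorbed by the canonical transformation (4.4), and a quadratic equation remains.

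Yoon \cite{Yoon} solves a vacuum constraint for the momentum of the area element. In a related way, R\'{a}cz and Winicour \cite{RW} solve the vacuum Hamiltonian constraint algebraically for $\kappa$. Both constructions need a foliation by two-surfaces, and both divide by an expansion. The area element is moreover a density, so derivatives of its momentum appear in the remaining constraints. Equation (5.3) needs no such foliation and crosses $\vartheta=0$. For nontwisting dust it also leaves the remaining constraints linear in the momenta.

Finally, clocks along null rays are used in the quantization of data on a single null hypersurface \cite{null}. There the time is obtained by integrating along the generators, and it serves to solve the Raychaudhuri constraint of that hypersurface. The time $T$ is a local function of Cauchy data, and $h$ evolves the whole spacetime.

\appendix
\section{Scalar curvature for a nonintegrable screen}

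Let $E_a$, $a=1,2,3$, be an orthonormal frame with $[E_a,E_b]=c_{abc}E_c$, and put $d_a:=D_iE_a^i=-c_{abb}$. The Ricci identity gives
\[
R_{ij}X^iX^j=D_i(X^jD_jX^i-X^iD_jX^j)+(D_iX^i)^2-D_iX^jD_jX^i .
\]
We sum it over $X=E_a$. We have $\sum_aD_{E_a}E_a=-d_bE_b$. By Koszul's formula, the matrix $g(D_{E_b}E_a,E_c)$ has the symmetric part $-c_{a(bc)}$ and the antisymmetric part $-\frac12c_{bca}$. Hence
\begin{equation}
R=-2\,\partial_{E_a}d_a-d_ad_a-\tfrac14c_{abc}c_{abc}-\tfrac12c_{abc}c_{acb}. \tag{A1}
\end{equation}

Take $E_1,E_2$ in the screen and $E_3=u/L$. The commutators
\begin{equation}
[E_1,E_2]=c_AE_A-\Omega u,\qquad [u,E_A]=-(b_{AB}+s\,\epsilon_{AB})E_B-\ell_Au \tag{A2}
\end{equation}
define functions $c_A$ and $s$ which do not depend on $L$. The structure functions of the orthonormal frame are
\[
c_{12A}=c_A,\quad c_{123}=-L\Omega,\quad c_{3AB}=-(b_{AB}+s\,\epsilon_{AB})/L,\quad c_{3A3}=f_A .
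\]
Thus $d_3=b/L$ and $d_A=\bar d_A+f_A$, with $\bar d_1=-c_2$ and $\bar d_2=c_1$. Comparison with Eq. (3.4) shows that $\dv X=\partial_AX_A+\bar d_AX_A$. Further,
\begin{equation}
\begin{aligned}
\tfrac12c_{abc}c_{abc}&=c_Ac_A+f_Af_A+(b_{AB}b_{AB}+2s^2)/V+V\Omega^2,\\
c_{abc}c_{acb}&=c_Ac_A+f_Af_A+(b_{AB}b_{AB}-2s^2)/V-4\Omega s .
\end{aligned}\tag{A3}
\end{equation}
Substitution into Eq. (A1) yields Eq. (3.5), with
\begin{equation}
\R=2\left(\partial_{E_1}c_2-\partial_{E_2}c_1-c_Ac_A+\Omega s\right). \tag{A4}
\end{equation}
This function does not contain $L$. It is independent of the screen frame because all the other terms in Eq. (3.5) are. For $\Omega=0$ it is the two-dimensional version of Eq. (A1).

\section{Evolution in expansion time: Two examples}

\textbf{I.} Take spherically symmetric data with $w=dz$, $u=\partial/\partial z$ and area radius $r$. Per unit solid angle, $\A=r^2$. We have $\Sigma_{AB}=0$, $\zeta_A=0$ and $\R=2/r^2$. For $\B>0$, Eq. (5.3) reduces to
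\begin{equation}
h=\frac{2\A\B}{\vartheta^2}=\frac{4\A\vartheta'}{\vartheta^2}+\frac{2(\A\Pi+\A')}{\vartheta}-\frac4{\vartheta^2}, \tag{B1}
\end{equation}
where the prime denotes $\partial/\partial z$. The first Hamilton equation of the action (5.7) is $\dot\A=2\dot T\A/\vartheta$. It says that $r\vartheta$ is independent of time. For expanding rays we can relabel $z$ so that $\vartheta=2/r$. The second equation then reads
\begin{equation}
\dot\Pi=\frac{4\dot rr'}{r^2}-\frac{2\dot r}{r}\,\Pi+\Big(\frac{2\dot r}{r}\Big)' . \tag{B2}
\end{equation}
Its general solution is $\Pi=2r'/r+2m(z)/r^2$. Hence $V=h/\A=2r'-1+2m/r$. This is the radial component of the metric induced on the hypersurface $r=r(z)$ by
\begin{equation}
ds^2=-\Big(1-\frac{2m(z)}r\Big)dz^2+2\,dz\,dr+r^2ds^2_{S^2}. \tag{B3}
\end{equation}
We have recovered Vaidya's solution, with retarded time $-z$. The mass function appears as a constant of integration.

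\medskip
\textbf{II.} Let $\Sp$ be a three-torus whose coordinates $x^1,x^2,z$ have unit periods. Take $w=dz$, $u=\partial/\partial z$, $\pi_A=0$, and
\begin{equation}
q_{AB}=e^a\begin{pmatrix}\cosh\beta+\sinh\beta\cos\varphi&\sinh\beta\sin\varphi\\
\sinh\beta\sin\varphi&\cosh\beta-\sinh\beta\cos\varphi\end{pmatrix},
\qquad\varphi=\psi+\lambda z . \tag{B4}
\end{equation}
Here $\lambda$ is a positive integer multiple of $2\pi$, and $T,a,\beta,\psi$ are spatially constant. Let $\pi^{AB}$ have the same helical symmetry. These are the locally homogeneous data of Bianchi type VII$_0$ which are invariant under $x^A\to-x^A$. The equations of motion preserve these symmetries, and the reflection ensures that $H_A=0$.

The Liouville form reduces to $P\,\delta T+p_a\delta a+p_\beta\delta\beta+p_\psi\delta\psi$, with $p_a=\A\Pi$. A translation in $z$ shifts $\psi$, so $\rho=\lambda p_\psi$. In the principal frame of $q_{AB}$,
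\begin{equation}
2\A\,\Sigma_{11}=-2\A\,\Sigma_{22}=p_\beta,\qquad
2\A\,\Sigma_{12}=\frac{p_\psi}{\sinh\beta}+\lambda e^a\sinh\beta . \tag{B5}
\end{equation}
Since $b$, $\zeta_A$ and $\R$ vanish, $\A\B=-Tp_a$. In the expanding phase $T<0$, Eq. (5.3) gives
\begin{equation}
h=\frac{p_a+\sqrt Q}{|T|},\qquad
Q=p_a^2+p_\beta^2+\frac{(p_\psi+\lambda e^a\sinh^2\beta)^2}{\sinh^2\beta}. \tag{B6}
\end{equation}

The variables $(\beta,\psi)$ are polar coordinates on the hyperbolic plane $\mathbb H^2$. The function $Q$ is the Hamiltonian of a particle on $\mathbb R\times\mathbb H^2$ in the smooth vector potential $\lambda e^a\sinh^2\beta\,d\psi$. Let $\widehat Q$ be the Friedrichs extension of the corresponding magnetic Laplacian on $L^2(\mathbb R\times\mathbb H^2)$. The potential has no $a$ component, so
\begin{equation}
\|\widehat p_a\Psi\|\le\|\widehat Q^{1/2}\Psi\| \tag{B7}
\end{equation}
on the domain of $\widehat Q^{1/2}$. By W\"{u}st's theorem \cite{RS}, $\widehat p_a+\widehat Q^{1/2}$ is essentially self-adjoint on that domain.

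Its closure $\widehat E$ commutes with rotations in $\psi$. It therefore preserves the spectral subspace $p_\psi>0$, in which the dust has positive density. On this Hilbert space, Eq. (7.2) is solved for all $T,T_0<0$ by
\begin{equation}
\Psi_T=\exp\!\big(i\widehat E\,\ln(T/T_0)\big)\,\Psi_{T_0}. \tag{B8}
\end{equation}
The evolution is unitary, and the inner product is exactly conserved.

\end{document}
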